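\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,amsthm,xspace}

\def\F{Fr\'echet\xspace}
\def\RR{\mathbb{R}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\EE}{E}

\title{On $k$-means for shapes of unbounded complexity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We determine how well $k$-means under the Hausdorff distance can be approximated in polynomial time when $k$ is fixed and the input objects have arbitrary complexity. Choosing the centers among the inputs gives a factor of $4$. Our main result concerns the \F mean ($k=1$) of polyhedral shapes in $\RR^d$, for fixed $d\ge 2$. We identify a constant $c_d<4$, give a deterministic polynomial-time $(c_d+\eps)$-approximation algorithm, and show that a factor of $c_d-\eps$ is NP-hard to achieve assuming the Unique Games Conjecture. We prove that $c_d=4-\Theta(1/d)$ and $2.7<c_2\le 3.8$. Under the same conjecture, the factor $4$ is optimal for every $k\ge 2$. When the centers are required to be polylines, the factor $4$ is optimal already for $k=1$, unless $\mathrm{P}=\mathrm{NP}$.
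\end{abstract}

\section{Introduction}
In the \emph{$k$-means} problem we are given objects from a metric space and have to choose $k$ \emph{centers} in that space. Each object pays the square of its distance to the nearest center, and the total payment should be as small as possible. For $k=1$ an optimal center is called a \emph{\F mean}~\cite{F48}. It is the standard notion of an average for objects that cannot be added, such as curves and polygons.

Cabello and Giannopoulos~\cite{CG23} initiated the study of $k$-means for geometric objects under the Hausdorff distance. For fixed $k$ and $\ell$, they compute a $(1+\eps)$-approximation for $n$ polylines with $\ell$ segments each in time $O(n+\eps^{-O(k\ell)})$. A contour or a trajectory, however, may have thousands of segments. To our knowledge, once the complexity of the objects and of the centers is unbounded, the only known polynomial-time guarantee is the factor $4$ that holds in every metric space, and no hardness of approximation was known for the \F mean. In this paper we settle the approximability of this problem for every fixed $k$.

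\subsection{Formalization of the problem}
Fix a dimension $d\ge 2$. A \emph{shape} is a nonempty compact subset of $\RR^d$, and $(\K,d_H)$ is the space of shapes with the Hausdorff distance. A shape is \emph{polyhedral} if it is given as a finite union of simplices, of any dimensions, with rational vertices. Finite point sets, polylines and triangulated polygons are examples.

The input is a list $S$ of polyhedral shapes $A_1,\dots,A_n$ with positive rational weights $w_1,\dots,w_n$. We look for shapes $X_1,\dots,X_k$ minimizing
\[
 \cost_S(\{X_1,\dots,X_k\})~:=~\sum_{j=1}^n w_j\cdot\min_{i\in[k]} d_H^2(X_i,A_j).
\]
The minimum exists, because the shapes inside a fixed ball form a compact subset of $\K$. For $k=1$ we write $\cost_S(X)$ for the objective and $\opt$ for its minimum. In the \emph{polyline version}, the inputs and the centers have to be polylines in the plane with at most $\ell$ segments, where $\ell$ is part of the input.

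If $A_i$ is an input closest to a center $X$, then $d_H(A_i,A_j)\le 2d_H(X,A_j)$ for all $j$. Thus some $k$ inputs form a $4$-approximation, in both versions. For fixed $k$ we can try all choices and compare their costs up to a factor of $1+\eps$. The question is whether anything better is possible.

\subsection{Results}
Our main result is an optimal approximation algorithm for the \F mean in $(\K,d_H)$; see Theorem~\ref{thm:main}. There is a constant $c_d$ such that a $(c_d+\eps)$-approximation can be computed in polynomial time for every fixed $\eps>0$, whereas a $(c_d-\eps)$-approximation is NP-hard assuming the Unique Games Conjecture (UGC)~\cite{Khot02}. The constant satisfies
\[
 4-\frac{6}{d}~\le~c_d~\le~4-\frac{1}{100d}
 \qquad\text{and}\qquad 2.7~<~c_2~\le~3.8 .
\]
The algorithm and these bounds do not rely on any conjecture. We do not know the exact value of $c_d$, and the algorithm does not need it. The dependence of the running time on $\eps$ is very large.

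The constant $c_d$ measures the loss incurred when a random shape is replaced by a single shape. We bound it from below with an example in Section~\ref{sec:example}, and from above in Section~\ref{sec:rounding}. The algorithm, in Section~\ref{sec:lp}, rests on the fact that bounds on the distances from the center to the inputs can be verified in windows of bounded size. A linear program chooses a random shape in each window, and these choices are tied together only through the distributions of the distances. In Section~\ref{sec:ug} we turn any obstruction to rounding such a solution into a hardness reduction.

The improvement over $4$ is specific to one unrestricted center. For each fixed $k\ge2$ the factor $4$ is optimal assuming UGC (Theorem~\ref{thm:k2}). In the polyline version it is optimal for each fixed $k\ge 1$ unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:polylines}). In particular, the exponential dependence on $\ell$ in~\cite{CG23} cannot be made polynomial, even for a $3.99$-approximation.

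\subsection{Related work}
The approximation schemes known for clustering curves and point sets bound the complexity of the centers~\cite{CG23,CH23,DHPSY26,NT20}. Nath and Taylor~\cite{NT20} show that $k$-median under the Hausdorff distance is NP-hard, and Buchin, Driemel and Struijs~\cite{BDS20} show this for the median curve under the \F distance. For the Ulam metric, Chakraborty, Das and Krauthgamer~\cite{CDK21} gave a median algorithm that beats the best input. In $\ell_\infty$, Cohen-Addad, Karthik and Lee~\cite{CKL21} proved that $k$-means is hard to approximate within any factor below $4$. Theorem~\ref{thm:k2} is a direct transfer of their argument.

Given upper bounds on the distances to the inputs, the largest possible center is the intersection of the corresponding neighborhoods of the inputs. This observation appears in the work of Ivanov, Tropin and Tuzhilin~\cite{ITT17} on the sum of the distances, and of van Kreveld et al.~\cite{KMOSV22} on the maximum distance. We use it as well.

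The plan of matching a linear program with a reduction from Unique Games follows the work of Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV11} on strict constraint satisfaction problems. The idea of merging variables with similar fractional values and then searching exhaustively is taken from there and from Raghavendra and Steurer~\cite{RS09}. Their theorems do not apply directly, since here there are infinitely many constraints, each constraint involves all inputs, and the hard instances have to be realized in $\RR^d$.

\subsection{Definitions and notation}
Let $\delta(p,A)=\min_{a\in A}|p-a|$. Then $d_H(A,B)$ is the larger of $\max_{a\in A}\delta(a,B)$ and $\max_{b\in B}\delta(b,A)$. For polyhedral shapes, comparing $d_H(A,B)$ with a rational number amounts to deciding a first-order sentence over the reals with $O(d)$ variables. Hence it takes polynomial time, and so does computing $d_H(A,B)$ to any prescribed number of significant bits~\cite[Chapter 14]{BPR06}.

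A \emph{law} is a probability distribution $\mu$ on finitely many points of $[1,\infty)$, with rational values and probabilities. Its second moment is denoted by $m(\mu)$; note that $m(\mu)\ge1$. A random variable $Z$ is \emph{dominated} by $\mu$ if $\Pr[Z>t]\le\mu((t,\infty))$ for all $t$.

\begin{definition}
Let $\LL$ be a finite set of laws. A \emph{tile} over $\LL$ consists of a random shape $X$, a shape $B_0$ called the \emph{anchor}, and pairs $(B_1,\mu_1),\dots,(B_h,\mu_h)$ with $\mu_i\in\LL$, such that:
\begin{itemize}
\item $X$ has finitely many outcomes, with rational probabilities;
\item these outcomes and $B_0,\dots,B_h$ are finite sets of rational points;
\item $d_H(X,B_0)\le 1$ always, and $d_H(X,B_i)$ is dominated by $\mu_i$ for each $i\in[h]$.
\end{itemize}
A function $\phi:\LL\to[0,\infty)$ \emph{solves} the tile if some $Y\in\K$ satisfies $d_H(Y,B_i)\le\phi(\mu_i)$ for all $i\in[h]$. It is \emph{admissible} if it solves every tile over $\LL$.
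\end{definition}

We define
\begin{equation}\label{eq:cd}
 c_d~:=~\sup_{\LL,w}~\inf_{\phi\text{ admissible}}~
 \frac{\sum_{\mu\in\LL}w_\mu\,\phi(\mu)^2}{\sum_{\mu\in\LL}w_\mu\, m(\mu)},
\end{equation}
where the supremum is over all nonempty finite sets $\LL$ of laws and all positive rational weights $w_\mu$.

\section{An example of a tile in $(\K,d_H)$}
\label{sec:example}

The following example has a random center that is usually at distance close to $1$ from any given shape of a family, although every fixed center is at distance at least $2$ from one of them.

\begin{theorem}\label{thm:lower}
We have $c_d\ge 8d/(2d+3)\ge 4-6/d$ and $c_2>2.7$.
\end{theorem}
\begin{proof}
We first ignore the requirements of finiteness and rationality. Let $F$ be the sphere of radius $3$ about the origin $o$, and let $\xi$ be a uniformly random unit vector. For each unit vector $e$, let $I_e$ be the segment from $o$ to $2e$. Set
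\[
 X=\{\xi\}\cup F,\qquad B_0=\{o\}\cup F,\qquad
 B_e=\{y \mid |y|\le 4,~\delta(y,I_e)\ge 2\}.
\]
Clearly $d_H(X,B_0)\le1$. Each point of $B_e$ has norm between $2$ and $4$, so it is within distance $1$ of $F$. Each point of $F$ is at distance at least $1$ from $I_e$, so moving it away from $I_e$ by at most $1$ brings it into $B_e$. In the same way, $\delta(\xi,B_e)\le2-\delta(\xi,I_e)$. Therefore
\[
 d_H(X,B_e)~\le~r~:=~2-\sqrt{1-z^2},\qquad\text{where } z=\max\{0,\langle\xi,e\rangle\}.
\]
The distribution of $r$ is supported on $[1,2]$ and does not depend on $e$. We assign it to $B_0$ and to all the $B_e$.

Suppose that $d_H(Y,B_0)<2$. Then $Y$ has a point $p$ with $|p|<2$. This point lies on some $I_e$, and so $d_H(Y,B_e)\ge\delta(p,B_e)\ge2$. Hence every shape is at distance at least $2$ from $B_0$ or from some $B_e$.

To obtain a tile, fix a small $\eta>0$. Restrict $e$ to a finite $\eta$-net of the unit sphere, round $\xi$ to one of finitely many equally likely points within distance $\eta$, and replace each shape by a finite rational set within Hausdorff distance $\eta$. Then shrink everything by a rational factor $1-O(\eta)$ to restore the anchor condition. All the bounds above change by $O(\eta)$. We get a tile over a single law $\mu$ with $m(\mu)\le\EE[r^2]+O(\eta)$, and solving it requires $\phi(\mu)\ge 2-O(\eta)$. Thus $c_d\ge4/\EE[r^2]$.

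Since $r\le1+z^2$ and $z\le 1$, we have $\EE[r^2]\le1+3\EE[z^2]=1+3/(2d)$. In the plane,
\[
 \EE[r^2]~=~\frac12+\frac1\pi\int_0^{\pi/2}(2-\sin\alpha)^2\,d\alpha~=~\frac{11}4-\frac4\pi~<~1.48 .\qedhere
\]
\end{proof}

\section{Rounding a random shape in $(\K,d_H)$}
\label{sec:rounding}

We compare two ways of solving a tile. One takes the anchor, and the other takes the set of points that are often close to $X$.

\begin{theorem}\label{thm:upper}
We have $c_d\le4-1/(100d)$ and $c_2\le3.8$.
\end{theorem}
\begin{proof}
We use parameters $s,\theta\in(0,1)$ and $R>1$, to be fixed below. For a law $\mu$, write $m=m(\mu)$, let $u$ be the smallest point of its support, and let $q$ be the smallest number with $\mu((q,\infty))<\theta$. Then $\mu([q,\infty))\ge\theta$, and so
\begin{equation}\label{eq:moment}
 m~\ge~(1-\theta)u^2+\theta q^2 .
\end{equation}
We call $\mu$ \emph{low} if $\mu([1,R])\ge1/2$.

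Consider a tile and one of its pairs $(B,\mu)$. Some outcome of $X$ is within distance $u$ of $B$, so $d_H(B_0,B)\le u+1$. Hence $\phi_0(\mu):=u+1$ is admissible. Next, define the compact set
\[
 H~:=~\{p\in\RR^d\mid\Pr[\delta(p,X)\le s]\ge\theta\}.
\]
For $p\in H$, the events $\delta(p,X)\le s$ and $d_H(X,B)\le q$ have probabilities summing to more than $1$. Thus $\delta(p,B)\le q+s$.

For the other direction we will find a function $\psi$ such that every $a\in B$ satisfies:
\begin{enumerate}
\item[(i)] $\delta(a,H)\le q+s$ if $\mu$ is low;
\item[(ii)] $\delta(a,H)\le\psi(u)$ in all cases.
\end{enumerate}
It follows that the function $\phi_1$ equal to $q+s$ on low laws, and to $\max\{q+s,\psi(u)\}$ on the others, is admissible. To bound $c_d$ by $c$, it is then enough to find $\lambda\in[0,1]$ with
\begin{equation}\label{eq:mix}
 (1-\lambda)\phi_0(\mu)^2+\lambda\phi_1(\mu)^2~\le~c\cdot m(\mu)\qquad\text{for every law }\mu,
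\end{equation}
because for any weights one of $\phi_0,\phi_1$ then has ratio at most $c$ in~\eqref{eq:cd}.

To prove (i), we use that $X$ has a point within distance $R$ of $a$ with probability at least $1/2$. To prove (ii), we take $a_0\in B_0$ with $|a_0-a|\le u+1$ and use that $X$ always has a point within distance $1$ of $a_0$.

\medskip\noindent\emph{Arbitrary dimension.}
Set $R^2=1+\frac1{8d}$, $s^2=1-\frac1{8d}$ and $\theta=\lambda=\frac3{64}$. Fix an orthonormal basis, let $\sigma$ have independent uniform $\pm1$ coordinates in it, and put $v=\sigma/(2d)$.

For a fixed vector $y$ we have $\EE\langle y,\sigma\rangle^2=|y|^2$ and $\EE\langle y,\sigma\rangle^4\le3|y|^4$. By the Paley--Zygmund inequality and symmetry, $\langle y,\sigma\rangle\ge|y|/2$ with probability at least $3/32$. If this happens and $|y|\le R$, then
\[
 |y-v|^2~\le~|y|^2-\frac{|y|}{2d}+\frac1{4d}~\le~s^2 .
\]
The last step holds because the middle expression is convex in $|y|$ and is at most $s^2$ at $0$ and at $R$. Now let $b$ be a point such that $\delta(b,X)\le R$ with probability at least $1/2$. Averaging over $X$ and $\sigma$ shows that $b+v\in H$ for some $\sigma$.

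Taking $b=a$ gives (i), since $|v|\le1$. For (ii) take $b=a_0$ and a basis with one vector parallel to $a_0-a$. Then
\[
 |a_0+v-a|^2~\le~(u+1)^2+\frac{u+1}{d}+\frac1{4d}~\le~(u+1)^2+\frac{9u^2}{4d}~=:~\psi(u)^2 .
\]

If $\phi_1(\mu)=q+s$, then by~\eqref{eq:moment} the left side of~\eqref{eq:mix} is at most
\[
 (1-\theta)(2u^2+2)+\theta(2q^2+2s^2)~\le~2m+2-\frac{\theta}{4d}~\le~\Bigl(4-\frac{3}{256d}\Bigr)m .
\]
Otherwise $\phi_1(\mu)=\psi(u)$ and $\mu$ is not low. Then $m\ge(1+R^2)/2=1+\frac1{16d}$, which gives $2\le(2-\frac2{17d})m$. Since $u^2\le m$, the left side of~\eqref{eq:mix} is at most
\[
 2m+2+\frac{9\theta m}{4d}~\le~\Bigl(4-\frac{2}{17d}+\frac{27}{256d}\Bigr)m .
\]
Both bounds are below $(4-\frac1{100d})m$.

\medskip\noindent\emph{The plane.}
Set $R=1.2$, $s=0.6$, $\theta=1/14$ and $\lambda=1/5$. The disk of radius $R$ about $a$ is covered by seven disks of radius $s$ with centers inside it. One of these centers lies in $H$, which gives (i).

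Divide the unit disk about $a_0$ into $14$ equal sectors. As $1+0.42^2-0.84\cos(\pi/14)<0.36$, each sector lies in a disk of radius $s$ whose center is at distance $0.42$ from $a_0$. One of these centers lies in $H$, which gives (ii) with $\psi(u)=u+1.42$.

If $\phi_1(\mu)=q+s$, we use $0.24q\le q^2/14+0.2016$ and~\eqref{eq:moment} to get
\[
 0.8(u+1)^2+0.2(q+0.6)^2~\le~3.2u^2+\tfrac{3.8}{14}q^2+0.28~\le~3.8\bigl(\tfrac{13}{14}u^2+\tfrac1{14}q^2\bigr)~\le~3.8m .
\]
Otherwise $\mu$ is not low, so $m\ge\frac12(u^2+\max\{u,1.2\}^2)\ge\max\{u^2,\,1.2u,\,1.22\}$. Then
\[
 0.8(u+1)^2+0.2(u+1.42)^2~\le~u^2+2.168u+1.204~\le~\Bigl(1+\frac{2.168}{1.2}+\frac{1.204}{1.22}\Bigr)m~\le~3.8m.\qedhere
\]
\end{proof}

\section{A linear programming approach to the \F mean in $(\K,d_H)$}
\label{sec:lp}

We first show that the problem is local. Let $Q=[-T,T]^d$. For a shape $A$ and a point $z\in\RR^d$, the \emph{window} of $A$ at $z$ is the shape
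\[
 A^z~:=~\bigl((A-z)\cap Q\bigr)\cup\partial Q .
\]

\begin{lemma}\label{le:local}
\begin{enumerate}
\item[(a)] For all shapes $A,B$ and all $z$ we have $d_H(A^z,B^z)\le d_H(A,B)$.
\item[(b)] Let $(A_j)_{j\in J}$ be finitely many shapes and let $0\le s_j<T/2$. Suppose that for each $z$ there is a shape $Y$ with $d_H(Y,A_j^z)\le s_j$ for all $j\in J$. Then the set
\[
 Z=\{p\mid\delta(p,A_j)\le s_j\text{ for all }j\in J\}
\]
is a shape and $d_H(Z,A_j)\le s_j$ for all $j\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the points of $\partial Q$ belong to both windows. Take $a\in(A-z)\cap Q$ and a nearest point $b\in B-z$. Either $b\in Q$, or the segment $ab$ meets $\partial Q$. In both cases $\delta(a,B^z)\le|a-b|$. The other direction is symmetric.

For (b), take $a\in A_i$ and the shape $Y$ given for $z=a$. The origin belongs to $A_i^a$, so there is $y\in Y$ with $|y|\le s_i$. This point is at distance more than $T/2$ from $\partial Q$. Hence $\delta(y,A_j^a)\le s_j$ implies $\delta(y,A_j-a)\le s_j$, for each $j$. Thus $a+y\in Z$ and $\delta(a,Z)\le s_i$. The other direction holds by the definition of $Z$.
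\end{proof}

\begin{theorem}\label{thm:algorithm}
Fix $d\ge2$ and $\eps>0$. Given a list $S$ of weighted polyhedral shapes in $\RR^d$, we can compute in deterministic polynomial time a polyhedral shape $X$ with $\cost_S(X)\le(c_d+\eps)\opt$.
\end{theorem}
\begin{proof}
We prove the bound $(c_d+O(\eps))\opt$, where $O(\cdot)$ hides absolute constants. We may assume that $1/\eps$ is a sufficiently large integer and that $\sum_jw_j=1$. We may also assume that the inputs are not all equal, so that $\opt>0$. Let $X^*$ be a \F mean and set $D_j=d_H(X^*,A_j)$. The algorithm generates polynomially many candidates, estimates their costs within a factor of $1+\eps$, and returns the best one.

\medskip\noindent\emph{Choosing the anchor and the scale.}
By trying all inputs, we may assume that $D_1=\min_jD_j$. The number $\rho_0=\max\{D_1,\eps\sqrt{\opt}\}$ lies between $\eps\sqrt{\opt}$ and $\sqrt{\opt}$. The best input gives $\opt$ up to a constant factor. So, by trying the terms of a geometric sequence, we may assume that we have a rational $\rho$ with $(1+3\eps)\rho_0\le\rho\le(1+5\eps)\rho_0$. After scaling so that $\rho=1$, we have
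\begin{equation}\label{eq:scale}
 D_1\le1-2\eps,\qquad 1\le(1+5\eps)\bigl(D_j+\eps\sqrt{\opt}\bigr)\text{ for all }j,\qquad \tfrac12\le\sqrt{\opt}\le\tfrac1\eps .
\end{equation}
Set $\Lambda=\eps^{-2}$ and $J=\{j\mid d_H(A_j,A_1)\le\Lambda\}$. For $j\in J$ we have $D_j\le\Lambda+1$, and for $j\notin J$ we have $D_j\ge\Lambda-1$. Since $\opt\le\Lambda$, the indices in $J$ have total weight at least $1/2$. Write $\opt_J=\sum_{j\in J}w_jD_j^2$.

\medskip\noindent\emph{Patterns.}
Set $T=6\Lambda+1$, and let $G$ be the set of points of $Q$ whose coordinates are multiples of $\eps/d$. Let $[A^z]$ be the set of $g\in G$ for which the box $g+[-\eps/d,\eps/d]^d$ meets $A^z$. Then $d_H(A^z,[A^z])\le\eps$. The \emph{pattern} at $z$ is the tuple $P=(P_j)_{j\in J}$ with $P_j=[A_j^z]$.

For fixed $g$ and $j$, the condition $g\in[A_j^z]$ either holds for all $z$, or it says that $z$ lies in the Minkowski sum of $A_j$ and a box. Hence the pattern is constant on each face of an arrangement of polynomially many hyperplanes in $\RR^d$. We can therefore list all patterns in polynomial time.

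\medskip\noindent\emph{The linear program.}
Let $V=\{1,1+\eps,\dots,\Lambda+2\}$. The unknowns are a probability distribution $\mu_j$ on $V$ for each $j\in J$ and, for each pattern $P$, a probability distribution $\lambda_P$ on the nonempty sets $Y\subseteq G$ with $d_H(Y,P_1)\le1$. We minimize $\sum_{j\in J}w_j\,m(\mu_j)$ subject to
\begin{equation}\label{eq:lp}
 \Pr_{Y\sim\lambda_P}[d_H(Y,P_j)>t]~\le~\mu_j((t,\infty))\qquad\text{for all }P,~j\in J,~t\in V .
\end{equation}
Since $G$ has constant size, this is a linear program of polynomial size.

To bound its value, pick for each pattern $P$ a point $z$ where it occurs, and concentrate $\lambda_P$ on $Y=[(X^*)^z]$. By Lemma~\ref{le:local}(a) we have $d_H(Y,P_j)\le D_j+2\eps$, which is at most $1$ for $j=1$. So we can concentrate $\mu_j$ on the smallest $r_j\in V$ with $r_j\ge D_j+2\eps$. By~\eqref{eq:scale},
\[
 r_j~\le~\max\{1,D_j+3\eps\}~\le~(1+5\eps)D_j+6\eps\sqrt{\opt}.
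\]
Thus the value of the program is at most $\opt_J+O(\eps)\opt$.

We compute a rational optimal solution and round each tail $\mu_j((t,\infty))$, $t\in V$, up to a multiple of $\eps/(\Lambda+2)^2$. This preserves~\eqref{eq:lp} and increases each $m(\mu_j)$ by at most $\eps\le4\eps\opt$. Now the set $\LL=\{\mu_j\mid j\in J\}$ has constant size. Moreover, each pattern $P$ defines a tile over $\LL$, with random shape $Y\sim\lambda_P$, anchor $P_1$ and pairs $(P_j,\mu_j)$.

\medskip\noindent\emph{The candidates.}
Fix a convex rational polytope $C$ that contains the unit ball and is contained in the ball of radius $1+\eps$. For each of the constantly many functions $s:\LL\to\{0,\eps,2\eps,\dots,3\Lambda\}$, we compute
\[
 X_s~:=~\bigcap_{j\in J}\bigl(A_j+s(\mu_j)\,C\bigr).
\]
This set is a union of faces of an arrangement of polynomially many hyperplanes, so it can be triangulated in polynomial time. The nonempty sets $X_s$ are the candidates.

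\medskip\noindent\emph{One candidate is good.}
By~\eqref{eq:cd} and $c_d\le4$, there is an admissible function $\phi$ on $\LL$ with
\begin{equation}\label{eq:phi}
 \sum_{j\in J}w_j\phi(\mu_j)^2~\le~(c_d+\eps)\sum_{j\in J}w_jm(\mu_j)~\le~c_d\opt_J+O(\eps)\opt .
\end{equation}
As $J$ has weight at least $1/2$, some $i\in J$ has $\phi(\mu_i)=O(\sqrt{\opt})=O(1/\eps)$.

Consider any $z$. Solving the tile of its pattern gives a shape $Y$ with $d_H(Y,A_j^z)\le\phi(\mu_j)+\eps$ for all $j\in J$. By Lemma~\ref{le:local}(a), we also have
\[
 d_H(Y,A_j^z)~\le~d_H(Y,A_i^z)+d_H(A_i,A_j)~\le~O(1/\eps)+2\Lambda~\le~3\Lambda .
\]
Therefore Lemma~\ref{le:local}(b) applies with $s_j=s(\mu_j)$, where $s(\mu):=\min\{3\Lambda,\ \eps\lceil\phi(\mu)/\eps\rceil+\eps\}$. The set $X_s$ contains the shape $Z$ of the lemma, and each of its points is within distance $(1+\eps)s_j$ of $A_j$. Hence $d_H(X_s,A_j)\le(1+\eps)(\phi(\mu_j)+2\eps)$ for $j\in J$. With~\eqref{eq:phi} and $\opt\ge1/4$, this gives
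\[
 \sum_{j\in J}w_j\,d_H^2(X_s,A_j)~\le~c_d\opt_J+O(\eps)\opt .
\]

It remains to account for the indices outside $J$. The weighted average of $(d_H(X_s,A_j)+D_j)^2$ over $j\in J$ is $O(\opt)$. By the triangle inequality, $d_H(X_s,X^*)=O(1/\eps)$. For $j\notin J$ we have $D_j\ge\eps^{-2}-1$, and so $d_H(X_s,A_j)\le(1+O(\eps))D_j$. Since $c_d\ge1$, summing over all $j$ yields $\cost_S(X_s)\le(c_d+O(\eps))\opt$.
\end{proof}

\section{A matching lower bound from Unique Games}
\label{sec:ug}

An instance of Unique Games is a bipartite multigraph with sides $U,V$, a set of labels $[L]$, and a permutation $\pi_e$ of $[L]$ for each edge $e$. A labeling $l:U\cup V\to[L]$ \emph{satisfies} the edge $e=uv$, with $u\in U$, if $l(v)=\pi_e(l(u))$. We use the following form of the conjecture.

\begin{theorem}[Khot and Regev~\cite{KR08}, in the form used in~\cite{BK09}]\label{thm:KR}
Assume UGC. For all $\eta,\gamma>0$ there is $L$ such that it is NP-hard to distinguish the following two cases, for instances where all vertices of $V$ have the same degree.
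\begin{itemize}
\item YES: there are a labeling and a set $V'\subseteq V$ with $|V'|\ge(1-\eta)|V|$ such that all edges incident to $V'$ are satisfied.
\item NO: no labeling satisfies more than a $\gamma$ fraction of the edges.
\end{itemize}
\end{theorem}

Replacing each vertex of $V$ by $K$ copies preserves both cases. So, for any constant $K$, we may assume that two independent random edges at a vertex of $U$ have the same other endpoint with probability at most $1/K$.

Let $\Omega$ be a finite probability space and $f:\Omega^L\to[0,1]$. The \emph{degree-$b$ influence} $\Inf_i^{\le b}(f)$ is the sum of the squared norms of those Efron--Stein components of $f$ whose index set contains $i$ and has size at most $b$. It is a convex function of $f$, it lies in $[0,1]$, and $\sum_i\Inf_i^{\le b}(f)\le b$.

\begin{theorem}[Special case of Theorem 1.14 and Lemma 2.9 in Mossel~\cite{Mossel10}]\label{thm:Mossel}
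Let $\Omega$ be a finite set with a distinguished element $\star$. Let $\nu$ be a distribution on $\Omega^h$, $h\ge2$, whose marginals are equal and have full support. Assume that the support of $\nu$ is closed under replacing any entry by $\star$. For each $\eps>0$ there are $\Gamma,\tau,b>0$, independent of $L$, with the following property. If $f_1,\dots,f_h:\Omega^L\to[0,1]$ satisfy $\EE f_a\ge\eps$ and $\Inf_i^{\le b}(f_a)\le\tau$ for all $a$ and $i$, then
\[
 \EE\Bigl[\prod_{a=1}^hf_a(x^a)\Bigr]~\ge~\Gamma ,
\]
where the tuples $(x_i^1,\dots,x_i^h)$, $i\in[L]$, are drawn independently from $\nu$.
\end{theorem}

The assumption on $\star$ provides the connectivity required in~\cite{Mossel10}. Indeed, for any split of the $h$ positions into two groups, every partial tuple occurring in one group also occurs together with the all-$\star$ tuple in the other.

\begin{theorem}\label{thm:hardness}
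Assume UGC and fix $d\ge2$ and $\eps>0$. It is NP-hard to approximate $\opt$ within a factor of $c_d-\eps$, even when the inputs are finite point sets in $\RR^d$.
\end{theorem}
\begin{proof}
We obtain the factor $c_d-O(\eps)$ for small rational $\eps$. Choose $\LL$ and weights $w_\mu$ with sum $1$ such that
\[
 \beta~:=~\inf_{\phi\text{ admissible}}\sum_\mu w_\mu\phi(\mu)^2~\ge~(c_d-\eps)M,\qquad\text{where } M:=\sum_\mu w_\mu m(\mu)\ge1 .
\]
In particular $\beta\ge1$. Call $\phi:\LL\to\{0,\eps,2\eps,\dots\}$ \emph{cheap} if $\sum_\mu w_\mu\phi(\mu)^2<\beta$. There are finitely many cheap functions. Let $\Theta$ be the finite set of their values. A cheap function is not admissible, so we can fix a tile that it does not solve. Such a tile has at least two pairs. Let $\TT$ be the finite set of these tiles.

\medskip\noindent\emph{A distribution for each tile.}
Let $N$ be a common denominator of all probabilities appearing in $\LL$ and $\TT$. Write each law $\mu$ as the uniform distribution on a list $\mu[1]\le\dots\le\mu[N]$, and let $R$ be the largest value of any law in $\LL$. Set $\eta=\eps/(2R^2)$. Let $\Omega=[N]\cup\{\star\}$, where $\star$ has probability $\eta$ and the other elements are equally likely.

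Consider a tile of $\TT$ with pairs $(B_a,\mu_a)$, $a\in[h]$, and write its random shape as the uniform distribution on a list $X_1,\dots,X_N$. Sorting this list by distance to $B_a$ and using domination, we get a permutation $\sigma_a$ of $[N]$ with
\begin{equation}\label{eq:coupling}
 d_H(X_t,B_a)~\le~\mu_a[\sigma_a(t)]\qquad\text{for all }t\in[N].
\end{equation}
Define $\nu$ on $\Omega^h$ as follows. Choose $t\in[N]$ uniformly, form $(\sigma_1(t),\dots,\sigma_h(t))$, and replace each entry by $\star$ independently with probability $\eta$. Theorem~\ref{thm:Mossel} applies to $\nu$. Fix $\Gamma,\tau,b$ that work for all tiles in $\TT$, and fix $K$ with $h^2/K<\Gamma$ for all these tiles. We start from an instance of Theorem~\ref{thm:KR} with
\[
 \gamma~=~\frac{\eps\,\tau^2}{4b\,|\LL|\,|\Theta|}.
\]

\medskip\noindent\emph{The construction.}
There is one input for each triple $(\mu,v,x)\in\LL\times V\times\Omega^L$, with weight $w_\mu\Pr[x]/|V|$. For an edge $e$ and $x\in\Omega^L$, define $e(x)\in\Omega^L$ by $e(x)_{\pi_e(i)}=x_i$.

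A \emph{test} consists of a tile of $\TT$, a vertex $u\in U$, edges $e_1=uv_1,\dots,e_h=uv_h$ with distinct $v_1,\dots,v_h$, and strings $x^1,\dots,x^h\in\Omega^L$ such that each $(x_i^1,\dots,x_i^h)$ is in the support of the distribution $\nu$ of the tile. The \emph{$a$-th participant} of the test is the input $(\mu_a,v_a,e_a(x^a))$. There are polynomially many tests.

Choose an integer $\Delta\ge\max\Theta$ such that all shapes of all tiles in $\TT$ lie within distance $\Delta$ of the origin. Give each test its own \emph{site} on the first coordinate axis, with consecutive sites $10\Delta$ apart. The shape of an input is the union of one piece for each test, translated to the site of that test. The piece is $B_a$ if the input is the $a$-th participant, and it is the anchor $B_0$ if the input does not participate.

\medskip\noindent\emph{The YES case.}
Let $l$ and $V'$ be as in Theorem~\ref{thm:KR}. For each test, choose $t$ with $x^a_{l(u)}\in\{\sigma_a(t),\star\}$ for all $a$, and place $X_t$ at its site. Let $X$ be the union of these sets.

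The distance from $X$ to an input is at most the largest distance between corresponding pieces, so it is at most $R$. Consider an input $(\mu,v,x)$ with $v\in V'$ and $x_{l(v)}\ne\star$. At the sites where it does not participate, the distance is at most $1\le\mu[x_{l(v)}]$. If it is the $a$-th participant of a test, then $e_a$ is satisfied, and so $x_{l(v)}=x^a_{l(u)}=\sigma_a(t)$. By~\eqref{eq:coupling}, the distance at this site is again at most $\mu[x_{l(v)}]$. The remaining inputs have total weight at most $2\eta$. Therefore
\[
 \opt~\le~M+2\eta R^2~\le~(1+\eps)M .
\]

\medskip\noindent\emph{The NO case.}
Let $X$ be any shape and let $D(\mu,v,x)$ be its distance to the input $(\mu,v,x)$. For $u\in U$ and $\mu\in\LL$, let $\phi_u(\mu)$ be the smallest nonnegative multiple $t$ of $\eps$ with
\[
 \Pr_{e=uv,\;x}[D(\mu,v,x)\le t]~\ge~\eps ,
\]
where $e$ is a random edge at $u$ and $x$ is random in $\Omega^L$. We choose $u$ with probability proportional to its degree, which makes $v$ uniform in $V$. We claim that $\phi_u$ is cheap with probability at most $\eps$.

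Suppose that $\phi_u$ is cheap, and take the tile of $\TT$ that it does not solve. For $t\in\Theta$, let $g_{\mu,t,v}(x)$ be the indicator of $D(\mu,v,x)\le t$. For $a\in[h]$ define
\[
 f_a(x)~:=~\EE_{e=uv}\bigl[g_{\mu_a,\phi_u(\mu_a),v}(e(x))\bigr].
\]
Then $\EE f_a\ge\eps$. Assume that all degree-$b$ influences of all $f_a$ are at most $\tau$. Choose $h$ independent random edges at $u$, and strings $x^1,\dots,x^h$ as in Theorem~\ref{thm:Mossel}. With probability at least $\Gamma$ we have $D(\mu_a,v_a,e_a(x^a))\le\phi_u(\mu_a)$ for all $a$. The vertices $v_a$ fail to be distinct with probability less than $\Gamma$. So these inequalities hold for some test.

Let $Y$ be the part of $X$ within distance $5\Delta$ of the site of this test. The pieces at other sites are at distance at least $4\Delta$ from $Y$, while $\phi_u(\mu_a)\le\Delta$. Also, every point within distance $\Delta$ of a piece at this site is within distance $2\Delta$ of the site. Hence $Y$, translated back to the origin, satisfies $d_H(Y,B_a)\le\phi_u(\mu_a)$ for all $a$. This contradicts the choice of the tile.

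Thus $\Inf_i^{\le b}(f_a)>\tau$ for some $a$ and $i$, and we give $u$ the label $i$. By convexity, at least a $\tau/2$ fraction of the edges $e=uv$ satisfy $\Inf^{\le b}_{\pi_e(i)}(g_{\mu_a,\phi_u(\mu_a),v})\ge\tau/2$. For $v\in V$, list the labels that have degree-$b$ influence at least $\tau/2$ on some $g_{\mu,t,v}$. The list has at most $2b|\LL||\Theta|/\tau$ entries, and we give $v$ a random one. Vertices without a label so far are labeled arbitrarily. The expected fraction of satisfied edges is at least
\[
 \Pr[\phi_u\text{ is cheap}]\cdot\frac\tau2\cdot\frac{\tau}{2b|\LL||\Theta|}.
\]
This is at most $\gamma$, which proves the claim.

Given $u$ and $\mu$, we have $D(\mu,v,x)\ge\max\{0,\phi_u(\mu)-\eps\}$ with probability at least $1-\eps$. If $\phi_u$ is not cheap, Minkowski's inequality gives $\sum_\mu w_\mu\max\{0,\phi_u(\mu)-\eps\}^2\ge(\sqrt\beta-\eps)^2$. Therefore
\[
 \cost_S(X)~\ge~(1-\eps)^2(\sqrt\beta-\eps)^2~\ge~(c_d-O(\eps))M .
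\]
Comparing with the YES case completes the proof.
\end{proof}

\section{Putting it all together}

Theorems~\ref{thm:lower}, \ref{thm:upper}, \ref{thm:algorithm} and~\ref{thm:hardness} give our main result.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\eps>0$. A $(c_d+\eps)$-approximate \F mean of weighted polyhedral shapes in $(\K,d_H)$ can be computed in deterministic polynomial time. Assuming UGC, computing a $(c_d-\eps)$-approximation is NP-hard. The threshold satisfies $4-6/d\le c_d\le4-1/(100d)$, and $2.7<c_2\le3.8$.
\end{theorem}

With more than one center, the difficulty of partitioning the inputs takes over. The next proof is the argument of~\cite{CKL21}, with one point on a line for each coordinate of $\ell_\infty$.

\begin{theorem}\label{thm:k2}
Assume UGC and fix $k\ge2$ and $\eps>0$. It is NP-hard to approximate $k$-means in $(\K,d_H)$ within a factor of $4-\eps$, even for finite subsets of a line.
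\end{theorem}
\begin{proof}
Bansal and Khot~\cite{BK09} show, assuming UGC, that for each $\eta>0$ it is NP-hard to distinguish $n$-vertex graphs with two disjoint independent sets of size at least $(1/2-\eta)n$ each from those with no independent set of size $\eta n$.

Number and orient the edges. For each vertex $v$ take the set $A_v=\{10i+x_i(v)\}_i$ with weight $1/n$. Here $x_i(v)$ is $2$ if $v$ is the tail of edge $i$, it is $-2$ if $v$ is its head, and it is $0$ otherwise. For an independent set $I$, the shape $\{10i+\frac12\sum_{v\in I}x_i(v)\}_i$ is within distance $1$ of each $A_v$ with $v\in I$, and within distance $3$ of all inputs. So the optimal cost in the first case is at most $1+16\eta$.

Adjacent vertices give shapes at distance $4$. Hence the inputs at distance less than $2$ from any one center form an independent set. So the optimal cost in the second case is at least $4(1-k\eta)$.
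\end{proof}

\section{The case of polylines}

We return to the setting of~\cite{CG23}. As there, a polyline is regarded as the union of its segments, and it may cross or retrace itself. Theorem~\ref{thm:algorithm} accepts polylines as input, but the center it returns may be disconnected. This cannot be avoided if the factor is to stay below $4$. Connectivity is not a local condition, and it lets us express a choice among arbitrarily many alternatives.

\begin{theorem}\label{thm:polylines}
Fix $k\ge1$ and $\eps>0$. It is NP-hard to approximate the polyline version of $k$-means within a factor of $4-\eps$. This remains true if the centers may be polylines with any number of segments, or arbitrary connected shapes.
\end{theorem}
\begin{proof}
Dinur, Guruswami, Khot and Regev~\cite{DGKR05} show that, for all $q\ge3$ and $\eta>0$, the following two cases are NP-hard to distinguish for a $q$-uniform hypergraph with vertex weights summing to $1$. In the YES case, there is a vertex cover of weight at most $1/(q-1)+\eta$. In the NO case, every vertex set containing no hyperedge has weight at most $\eta$.

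First let $k=1$. Let the hyperedges be $\{v_{i,1},\dots,v_{i,q}\}$ for $i\in[N]$. For $i=0,\dots,N$, \emph{post} $i$ is the segment from $(10i,10)$ to $(10i,10q)$. For $i\in[N]$ and $j\in[q]$, \emph{bridge} $(i,j)$ is the horizontal segment at height $10j$ between posts $i-1$ and $i$. Let $W$ be the union of all posts and bridges. To \emph{cut} a bridge by $t$ is to remove its points at distance less than $t$ from its midpoint.

For each vertex $v$, the input $A_v$ has the weight of $v$ and is obtained from $W$ by cutting by $2$ all bridges $(i,j)$ with $v_{i,j}=v$. At most one bridge between consecutive posts is cut, so $A_v$ is connected. Any connected shape obtained from $W$ by cutting bridges is traced by a polyline with at most $\ell$ segments, for a suitable $\ell=O(qN)$: walk along each edge twice.

In the YES case, let $C$ be the vertex cover. For each $i$ keep one bridge $(i,j)$ with $v_{i,j}\in C$ intact, and cut all other bridges by $1$. The result $X$ is connected. We have $d_H(X,A_v)\le2$ for all $v$. If $v\notin C$, then every bridge cut in $A_v$ is also cut in $X$, and so $d_H(X,A_v)\le1$. The cost is at most $1+3/(q-1)+3\eta$.

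In the NO case, let $X$ be any connected shape and set $I=\{v\mid d_H(X,A_v)<2\}$. Suppose that $I$ contains hyperedge $i$. Then $X$ comes within distance $2$ of posts $i-1$ and $i$, so it contains a point $p$ on the vertical line halfway between them. Since $\delta(p,W)<2$, this point is at distance less than $2$ from the midpoint of some bridge $(i,j)$. For $v=v_{i,j}$ that bridge is cut by $2$, which gives $\delta(p,A_v)\ge2$. This contradicts $v\in I$. Hence $I$ has weight at most $\eta$ and the cost is at least $4(1-\eta)$. The ratio between the two cases tends to $4$ as $q\to\infty$ and $\eta\to0$.

For $k>1$, add $k-1$ segments of weight $1$, far from $W$ and from each other. A solution of cost less than $4$ needs a separate center within distance $2$ of each of them, and these centers are at distance more than $2$ from every $A_v$. One center is left for the original instance, and both bounds remain valid.
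\end{proof}

\end{document}
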